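\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\tsys}{\mathcal{T}}
\newcommand{\rel}{\mathcal{R}}
\newcommand{\vin}{\mathit{in}}
\newcommand{\vout}{\mathit{out}}

\title{Global EDF schedulability of sporadic real-time tasks is undecidable on two processors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm decides whether the Earliest Deadline First policy meets all deadlines of a sporadic task system on two identical processors, when jobs may arrive at arbitrary real times. This holds even if every deadline equals the period and the number of tasks is fixed, and it extends to every fixed number $m\ge2$ of processors. The same question is known to be decidable for one processor, for fixed task priorities, and for integer arrival times. It follows that no computable refinement of the time grid makes discrete-time analysis exact.
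\end{abstract}

\section{Introduction}

Before a hard real-time system is deployed, its designer has to show that the scheduler will meet every deadline, whenever the external events happen to occur. The basic model for this question is a system of \emph{sporadic tasks with implicit deadlines}. Such a task is given by a compute time $C_i$ and a period $P_i$. It releases jobs at least $P_i$ time units apart, and each job must receive $C_i$ units of processing within $P_i$ time units of its release.

We consider the \emph{global Earliest Deadline First} (EDF) policy on $m$ identical processors, which always runs the $m$ pending jobs with the nearest deadlines. A task system is \emph{schedulable} if no pattern of releases makes EDF miss a deadline. There are two versions of this notion:
\begin{itemize}
\item \emph{Discrete time}: jobs are released at integer times only.
\item \emph{Dense time}: jobs may be released at any real time, as happens when they are triggered by the environment.
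\end{itemize}
This paper asks whether there is an exact schedulability test in dense time.

\paragraph{Previous work.}
On one processor, EDF meets all deadlines exactly when the utilization $\sum_i C_i/P_i$ is at most one \cite{LL73}. On two or more processors it can fail at a utilization barely above one \cite{DL78}. Many sufficient conditions for schedulability have been found; see \cite{GFB03} and the survey \cite{BB11}.

In discrete time a task system has finitely many states, and exact tests search the resulting graph. Baker and Cirinei \cite{BC07} gave such a test, and Bonifaci and Marchetti-Spaccamela \cite{BM12} showed that polynomial space suffices. The latter paper also proves that preempting at non-integer times does not help for feasibility, but it keeps the release times integral. Geeraerts, Goossens and Lindstr\"om \cite{GGL13} proved PSPACE-completeness when the scheduler is part of the input.

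The closest result in dense time is due to Sun and Lipari \cite{SL16}. They show that schedulability under global \emph{fixed task priorities} is decidable when deadlines do not exceed periods, because a deadline miss, if there is one, can be produced within an interval of computable length. Under EDF two tasks can delay each other in turn, so the causes of a miss may lie arbitrarily far in the past. As far as we know, decidability for EDF has remained open. Undecidability is known for much richer formalisms, such as automata with stopwatches \cite{HKPV98} and task automata \cite{FKPY07,KSY07}. There the input contains an automaton that steers the computation. A sporadic task system has no such component: its tasks are independent, and any job may be postponed or omitted.

\paragraph{Our results.}
We show that dense-time schedulability under global EDF is undecidable on two processors (Theorem~\ref{thm:main}). The task systems in the proof have implicit deadlines and a fixed number of tasks, and their utilization can be made arbitrarily close to one.

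We then extend the result to every fixed $m\ge2$ (Theorem~\ref{thm:more}). Together with \cite{LL73}, this settles decidability for each number of processors.

Finally, we deduce that neither the time resolution nor the number of jobs needed to exhibit a deadline miss has a computable bound (Theorem~\ref{thm:grid}).

The reduction uses one heavy task and many light ones. A heavy job is delayed most when the light jobs always run two at a time. We choose the periods so that prescribed groups of light jobs meet, using common prime factors much as in the hardness proofs for periodic tasks \cite{LW82,BRH90}. When a group meets, the time during which only one of its jobs runs measures the violation of a piecewise linear equation in their release times. To bring a heavy job close to its deadline, an adversary must therefore nearly solve a system of equations, and this system describes one step of a probabilistic automaton. The minimum separation between releases carries the state of the automaton to the next heavy job.

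The main difficulty is that the equations cannot be enforced exactly, since a small violation costs the adversary only a small amount of delay. We make the simulated automaton contract its state at every step. The effect of an error then fades faster than its cost.

\paragraph{Organization.}
Section~\ref{sec:def} fixes the model. Section~\ref{sec:red} describes the reduction, and Section~\ref{sec:cor} proves it correct. Section~\ref{sec:ext} treats more processors and the comparison with discrete time, and Section~\ref{sec:con} lists open questions. Two routine proofs are in the Appendix.

\section{Definitions}
\label{sec:def}

We write $a^+=\max(a,0)$ and measure distances between vectors in the maximum norm.

A \emph{task system} $\tsys$ is a finite list of tasks $(C_i,P_i)$ with rational $0<C_i\le P_i$. The parameters can be made integral by scaling. A \emph{job sequence} assigns to each task $i$ a finite or infinite set of release times in $[0,\infty)$, any two of them at least $P_i$ apart. A job of task $i$ released at time $r$ needs $C_i$ units of processing and has deadline $r+P_i$. It is \emph{pending} from its release until its completion.

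EDF gives higher priority to jobs with earlier deadlines, and breaks ties by some fixed order of the jobs. At each instant it runs the $m$ pending jobs of highest priority, or all pending jobs if there are fewer. Preemption and migration are free. The system is \emph{schedulable} if no job sequence leads to a missed deadline. The details of this definition do not matter, as the next lemma shows. Part (i) is the predictability property of Ha and Liu \cite{HL94}, and both parts are proved in the Appendix.

\begin{lemma}
\label{lem:robust}
(i) The same systems are schedulable if jobs are allowed to need less than $C_i$ units.
(ii) If a deadline is missed for some job sequence and some order of ties, then a deadline is missed for a finite job sequence with rational release times and pairwise distinct deadlines.
\end{lemma}

In particular, schedulability does not depend on the order of ties, and the unschedulable systems are recursively enumerable.

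We reduce from the emptiness problem for probabilistic automata, in the following form.

\begin{theorem}[Rote {\cite[Theorem 1(b)]{Rote}}]
\label{thm:rote}
There are fixed stochastic matrices $A_1,\dots,A_6\in\mathbb Q^{7\times7}$ and a fixed $f\in\{0,1\}^7$ for which the following problem is undecidable. Given a probability distribution $\pi\in\mathbb Q^7$, written as a row vector, is there a word $a_1\dots a_l$ with $\pi A_{a_1}\cdots A_{a_l}f>1/7$?
\end{theorem}

Let $\varphi$ be obtained from $f$ by subtracting $1/7$ from each entry. We call $\pi$ \emph{accepting} if $\pi A_{a_1}\cdots A_{a_l}\varphi>0$ for some word, and \emph{rejecting} otherwise.

\section{The reduction}
\label{sec:red}

Given $\pi$, we construct a task system $\tsys_\pi$ that is schedulable on two processors if and only if $\pi$ is rejecting.

\subsection{From automata to equations}

Put $\varepsilon=10^{-4}$. Let $\rel$ be the set of triples $(z,z',w)\in[0,1]^7\times[0,1]^7\times[0,1]$ that satisfy one of the following eight conditions:
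\begin{itemize}
\item \emph{restart}: $z'=\pi$ and $w=0$;
\item \emph{step $a$}, for $a=1,\dots,6$: $z'=\varepsilon zA_a$ and $w=0$;
\item \emph{claim}: $z'=0$ and $w=\varepsilon z\varphi$.
\end{itemize}
The vectors $0$ and $\varepsilon^l\pi A_{a_1}\cdots A_{a_l}$, for $l\ge0$, are called \emph{genuine}.

\begin{lemma}
\label{lem:contract}
Let $\pi$ be rejecting and $(z,z',w)\in\rel$. If $z$ is within $e$ of a genuine vector, then $w\le7\varepsilon e$ and $z'$ is within $7\varepsilon e$ of a genuine vector.
\end{lemma}
\begin{proof}
If $g$ is genuine, then $g\varphi\le0$ and $\varepsilon gA_a$ is genuine. All entries of $A_a$ and $\varphi$ lie in $[-1,1]$.
\qed
\end{proof}

For $z\in[0,1]^7$ let $\bar z=(0,z_1,\dots,z_7,1-z_1,\dots,1-z_7)$, with coordinates numbered $0,\dots,14$.

\begin{lemma}
\label{lem:system}
One can compute a system of equations in variables $y_1,\dots,y_n\in[0,1]$ with the following properties.
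\begin{enumerate}
\item Each equation is either $\sum_{i\in I}y_i=c$ with $c$ rational, or a \emph{clipped} equation $\min(y_i,\frac12)+y_{i+1}=\frac12$. No variable occurs in two clipped equations.
\item Each variable $y_i$ occurs in a \emph{complement} equation $y_i+y_{i'}=1$.
\item Two equations share at most one variable.
\item There are distinct variables $\vin_0,\dots,\vin_{14}$, $\vout_0,\dots,\vout_{14}$ and $w$ such that the values of $(\vin,\vout,w)$ in the solutions are exactly the triples $(\bar z,\bar z',w)$ with $(z,z',w)\in\rel$.
\item Only the right-hand sides depend on $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Linear equations force $\vin=\bar z$ and $\vout=\bar z'$. Take a selector variable $s$ for each of the eight conditions, and require the selectors to sum to one. For fresh variables $y',y''$, the equations
\[
y'=s,\qquad \min(y',\tfrac12)+y''=\tfrac12,\qquad s+2y''=1
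\]
are solvable exactly when $s\in\{0,1\}$. Each condition is a list of affine equalities $\psi=0$, where $|\psi|\le2$ on the unit cube. For each such equality and each sign, add the equation $\pm\psi+2s+4y=2$ with a fresh variable $y$. These two equations say that $\psi=0$ if $s=1$, and say nothing if $s=0$.

Now scale each linear equation so that its coefficients are integers. Replace each term $ay$ in it by the sum of $|a|$ fresh variables. Join each of these to $y$ by its own path of complement equations, of length two if $a>0$ and of length one if $a<0$. In the second case add $|a|$ to the right-hand side. Finally, give a fresh complement to every variable that has none.
\qed
\end{proof}

The system has a solution, so its right-hand sides lie in $[0,n]$. We also need an error bound in the style of Hoffman \cite{Hof52}, proved in the Appendix.

\begin{lemma}
\label{lem:error}
One can compute an integer $\kappa\ge1$ such that every $y\in[0,1]^n$ that violates each equation by at most $e$ is within $\kappa e$ of a solution.
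\end{lemma}

\subsection{Pairs of jobs on two processors}

The \emph{solo time} of a set of jobs is the total time during which exactly one of them is pending. The next lemma lets us add up differences of release times.

\begin{lemma}
\label{lem:pair}
Let $J$ be a set of at least two jobs, scheduled by priority on two processors, with solo time $D$ and earliest release time $a$. Add jobs $j_1,j_2$ of lower priority than all of $J$, with $j_1$ above $j_2$. Let $r_1,r_2$ be their release times, let $d$ be the compute time of $j_1$ minus that of $j_2$, and let $D'$ be the new solo time. Suppose that all release times lie in an interval of length $\omega$ and that all compute times exceed $D+\omega$.
\begin{enumerate}
\item[(i)] If $D-d\ge2\omega$, then $D'=D-d+2(\min(r_2,a)-r_1)^+-2\rho$ for some $\rho\in[0,\omega]$, and $\rho=0$ if $r_1\le r_2$.
\item[(ii)] If $r_1\le r_2$, then $D'\ge|D-d|$, with equality if $r_1=r_2\le a$.
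\end{enumerate}
\end{lemma}
\begin{proof}
All releases precede all completions. Hence $D=s+e$, where $s$ is the time between the first two releases in $J$ and $e$ is the time between the last two completions in $J$. Write $D'=s'+e'$ in the same way.

Let $u$ be the processing that $j_1$ receives before the second release in $J$, minus the processing that $j_2$ receives before that time. From that time on, $j_1$ waits for the second last completion in $J$, and $j_2$ waits for the last one. Therefore $e'=|e-d+u|$. Before the second release in $J$, the quantities $s,s',u$ accumulate at the following rates.
\begin{center}
\begin{tabular}{c@{\qquad}l@{\qquad}c@{\quad}c@{\quad}r}
jobs of $J$ released & new jobs released & $s$ & $s'$ & $u$\\\hline
0 & both or neither & 0 & 0 & 0\\
0 & only $j_1$ & 0 & 1 & 1\\
0 & only $j_2$ & 0 & 1 & $-1$\\
1 & neither & 1 & 1 & 0\\
1 & only $j_1$, or both & 1 & 0 & 1\\
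1 & only $j_2$ & 1 & 0 & $-1$
\end{tabular}
\end{center}
The second row lasts for $\alpha=(\min(r_2,a)-r_1)^+$ time units. If the last row lasts for $\rho$ time units, then $s'+u=s+2\alpha-2\rho$. Under the assumption of (i) we have $e-d+u\ge0$, and the formula follows.

If $r_1\le r_2$, the third and last rows do not occur. Then $s'+u\ge s$ and $s'-u\ge-s$, which gives $D'\ge|D-d|$. If $r_1=r_2\le a$, then $s'=0$ and $u=s$, so equality holds.
\qed
\end{proof}

\subsection{The task system}

The system $\tsys_\pi$ consists of one \emph{heavy} task $Z$, with period $T=L+1$, and of \emph{light} tasks, which come in pairs. A pair $U$ has a \emph{long} task with compute time $C+\delta_U$, a \emph{short} task with compute time $C$, and an integer \emph{frequency} $N_U$. Each light task has a \emph{drift} $\sigma\ge0$, and its period is $(L-\sigma)/N_U$. We first list the pairs and then choose these numbers.

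\paragraph{Ranked pairs.}
The following $k$ pairs receive the ranks $1,\dots,k$, in the order given:
\begin{enumerate}
\item the \emph{probe} $G$ and the \emph{ruler} $R$;
\item the \emph{inner} pairs: one for each variable $y_1,\dots,y_n$, named after it, then the \emph{memory} pairs $M_0,\dots,M_{14}$, then the \emph{filler} pairs $F_0,\dots,F_{14}$;
\item the \emph{caps}, one for each test in the first four rows of the table below.
\end{enumerate}
Each inner pair and each cap $U$ has a \emph{level} $h_U$. The first inner pair has level $100$. Each further inner pair lies $100$ above its predecessor, except that $y_{i+1}$ lies only $\frac12$ above $y_i$ when the two form a clipped equation. All caps have level $H=h_{F_{14}}+100$.

\paragraph{Tests.}
A \emph{test} $\tau$ consists of a set of ranked pairs, its \emph{members}, and a \emph{target} $c_\tau$. The member of highest rank is its \emph{top} member. In the table, $j$ ranges over $0,\dots,14$.
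\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
test & members & target\\\hline
one for each equation & its cap, the variables in it & right-hand side\\
claim & its cap, $w$, $G$ & $h_w+1$\\
read $j$ & its cap, $M_j$, $\vin_j$ & $1$\\
write $j$ & its cap, $F_j$, $M_j$, $\vout_j$ & $H+4-h_{F_j}$\\
pin of $U$ ($U$ inner or a cap) & $U$, $R$ & $h_U$
\end{tabular}
\end{center}
By Lemma~\ref{lem:system}, two tests share at most one member. We write $U^*$ for the cap of the claim test.

There are three kinds of unranked pairs: one \emph{helper} for each test, one \emph{opener}, and one \emph{closer}. The total number of tasks does not depend on $\pi$.

\paragraph{Frequencies and drifts.}
Let $K=10^5\kappa nk$ and $p_0=10K$. Give the tests distinct primes $p_\tau\ge p_0$ that increase in the following order: claim and read tests, write tests, equation tests, pins. Each pin prime is more than twice each write prime, and the pin of $U^*$ gets the largest prime.

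The frequency of a ranked pair is the product of the primes of its tests and of one private prime, used nowhere else. The private primes are chosen so that the frequency increases with the rank. The helper of $\tau$ has frequency $p_\tau$, and the closer has frequency $1$. The frequency of the opener is a prime $N$ larger than all other frequencies.

All drifts are zero, with two exceptions. If $p$ is the prime of write test $j$, then both tasks of its cap and the short task of $F_j$ have drift $2p$. One task of the opener has drift $HN$.

\paragraph{Compute times.}
Let $\sigma_{\max}$ be the largest drift, $\omega=H+5+2\sigma_{\max}$, and $\Delta=10k\omega$. The pair of rank $i$ has $\delta=2^i\Delta$, and the opener has $\delta=0$. If $\tau$ has top member $U_1$ and other members $U_2,\dots,U_q$, its helper has
\begin{equation}
\label{eq:helper}
\delta=\delta_{U_1}-\delta_{U_2}-\dots-\delta_{U_q}+2c_\tau>0 .
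\end{equation}
For the closer, start with $e=0$ and go through all other pairs $U$ in order of decreasing frequency, replacing $e$ by $|e-\delta_U|$ each time. The final value of $e$ is the closer's $\delta$.

The \emph{sites} of a pair $U$ are the numbers $i/N_U$ with $0\le i<N_U$. Since two pairs share at most one prime, there are three kinds of sites.
\begin{itemize}
\item The site $0$ belongs to all pairs.
\item A site $i/p_\tau$ with $0<i<p_\tau$ belongs exactly to the members and the helper of $\tau$. We call it a \emph{check} of $\tau$.
\item Every other site belongs to a single pair, which is a ranked pair or the opener. We call it an \emph{own site} of that pair.
\end{itemize}
For a ranked pair, the site that follows a check is an own site, because its reduced denominator contains the private prime. Let $\nu$ be the sum, over all own sites, of the $\delta$ of the pair they belong to. Put
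\[
C=\nu+\sum_U\delta_U+\Delta .
\]
Let $\Lambda$ be the sum of the compute times of the light tasks, and let $W$ be the same sum with each term multiplied by its frequency. Choose any integer $L\ge10N^2(\Lambda+\omega)$, and give $Z$ the compute time
\[
C_Z=T-(W-H-\nu)/2 .
\]
This completes the construction. All light periods exceed $2\Lambda+\omega+1$. The utilization is at most $1+2W/L$, which tends to $1$ as $L$ grows.

\subsection{Frames}

\begin{lemma}
\label{lem:light}
As long as $Z$ has missed no deadline, every light job is completed within $\Lambda$ time units of its release.
\end{lemma}
\begin{proof}
At most one heavy job is pending, so whenever a light job is pending, some processor runs a light job. Consider a maximal interval during which light jobs are pending. In its first $\Lambda$ time units each light task releases at most one job, for a total work of at most $\Lambda$. Hence the interval has length at most $\Lambda$.
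\qed
\end{proof}

So only $Z$ can be the first to miss a deadline. Fix a job of $Z$, released at time $r$, whose predecessors have met their deadlines. Its \emph{frame} is the interval $[r,r+T]$. A light job is \emph{relevant} if it has higher priority than this job and is released at time $r-\Lambda$ or later. A task of pair $U$ has at most $N_U$ relevant jobs, since $N_U+1$ of its periods exceed $T+\Lambda$.

Let $B$ be the total time in the frame during which two or more relevant jobs are pending, and define the \emph{slack}
\[
v=T-C_Z-B .
\]
The heavy job can run at all other times of the frame. It misses its deadline if $v<0$, and it is completed by time $r+T-v$ if $v\ge0$.

Define the \emph{lost work} $\ell\ge0$ as $W$ minus the processing that relevant jobs receive within the frame. Define the \emph{excess} $E$ as their solo time within the frame minus $\nu$. Then $W-\ell=2B+\nu+E$, that is,
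\begin{equation}
\label{eq:slack}
2v=\ell-H+E .
\end{equation}

Suppose that each light task has its full number $N_U$ of relevant jobs. We assign them in order to the sites of $U$. If the job at site $t$ is released at time $r-(H-1)+tL+o(t)$, we call $o(t)$ its \emph{offset}. At site $0$, the release of the heavy job thus corresponds to the offset $H-1$. The minimum separation, and the fact that the last deadline is at most $r+T$, give
\begin{equation}
\label{eq:mono}
o(t')\ge o(t)-\sigma(t'-t)\quad\text{for }t'\ge t,\qquad o(t)\le H+\sigma(1-t).
\end{equation}
In particular, offsets of tasks without drift never decrease within a frame. If the next heavy job is released at time $r+T+\lambda$, the separation constraint for the offsets $o'$ in its frame is
\begin{equation}
\label{eq:next}
o'(0)\ge o(1-1/N_U)-\sigma/N_U-1-\lambda .
\end{equation}
We write $b_U(t)$ and $x_U(t)$ for the offsets of the long and the short task of $U$. If $t$ is not a site of $U$, these symbols refer to the last site of $U$ before $t$.

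\begin{remark}
\label{rem:sep}
Suppose that all offsets have absolute value at most $\Lambda+\omega$. Distinct sites differ by at least $1/N^2$, and so do the reciprocals of distinct frequencies. By the choice of $L$ and Lemma~\ref{lem:light}, jobs of different sites are then never pending together, and the jobs of each site $t>0$ are scheduled within the frame as if they were alone. At any site, a pair of higher frequency has priority over a pair of lower frequency.
\end{remark}

In this situation $E=\sum_tE(t)$. Here $E(t)$ is the solo time within the frame of the jobs of site $t$, reduced by $\delta_U$ if $t$ is an own site of $U$. Every $E(t)$ is nonnegative, because two jobs that run without interruption have solo time at least the difference of their compute times.

Consider a check of a test whose members, by decreasing rank, have offsets $(b_1,x_1),\dots,(b_q,x_q)$. Let $a_i$ be the least offset among the first $i-1$ members. The \emph{value} of the check is
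\begin{equation}
\label{eq:value}
\Phi=(b_1-x_1)^++\sum_{i=2}^q\bigl(\min(x_i,a_i)-b_i\bigr)^+ .
\end{equation}
We call the $i$-th summand the \emph{term} of the $i$-th member.

\begin{lemma}
\label{lem:site}
In the situation of Remark~\ref{rem:sep}, suppose that any two offsets differ by at most $\omega$.
\begin{enumerate}
\item[(i)] At an own site $t$ of a ranked pair $U$, $E(t)=2(b_U(t)-x_U(t))^+$.
\item[(ii)] At a check $t$ of $\tau$ with $E(t)\le H+2$, we have $x_i\ge b_i$ for all $i\ge2$, and $E(t)\ge2|\Phi-c_\tau|$.
\item[(iii)] Suppose that at a check $t$ of $\tau$ each long job has priority over the short job of its pair, and that the two helper jobs are released together and no later than the others. Then $E(t)=2|\Phi-c_\tau|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The two jobs of a ranked pair, when alone, have solo time $|x-b|+|b+\delta-x|=\delta+2(b-x)^+$, since $\delta>\omega$. This proves (i).

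At a check, start with the top member and add the other members by decreasing rank. Let $d_i=\delta_{U_i}$ if the long job of the $i$-th member has priority over its short job, and $d_i=-\delta_{U_i}$ otherwise. Since $\delta_{U_1}-\sum_{i\ge2}\delta_{U_i}\ge2\Delta$, the choice of $\Delta$ and $C$ lets us apply Lemma~\ref{lem:pair}(i) at each step. So the solo time $D$ of the members is within $2k\omega$ of $\delta_{U_1}-\sum_{i\ge2}d_i$.

The two helper tasks have the same period, so the helper job of higher priority is released no later than the other. Lemma~\ref{lem:pair}(ii) gives $E(t)\ge|D-\delta|$ or $E(t)\ge|D+\delta|$, with $\delta$ as in \eqref{eq:helper}. In both cases $E(t)\ge|D-\delta|$.

If some $d_i$ is negative, then $D-\delta\ge4\Delta-2k\omega-2c_\tau>H+2$, because $c_\tau\le k\omega$. Otherwise $x_i\ge b_i$ for all $i\ge2$, because in a ranked pair the period of the short task is at most that of the long task. Then $\rho=0$ at each step, and $D-\delta=2(\Phi-c_\tau)$. This proves (ii). The equality case of Lemma~\ref{lem:pair}(ii) gives (iii).
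\qed
\end{proof}

\section{Correctness of the reduction}
\label{sec:cor}

\subsection{Accepting instances}

\begin{lemma}
\label{lem:complete}
If $\pi$ is accepting, then $\tsys_\pi$ is not schedulable on two processors.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:robust} we may break ties in favor of long jobs and against heavy jobs.

Starting from $z=\pi$, perform a large number of restarts, then the steps of a word with $\pi A_{a_1}\cdots A_{a_l}\varphi>0$, and then a claim. This gives a sequence of solutions of the equations in which each $\vin$ equals the previous $\vout$. We have $w=0$ in all of them except the last, where $w$ is positive and independent of the number of restarts. We release heavy jobs exactly $T$ apart, and use one frame for each solution.

In the frame of a solution $y$ we use the following offsets. Here $h$ is the level of the pair and $p$ is the prime of write test $j$.
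\begin{center}
\begin{tabular}{l@{\quad}l@{\quad}l}
pair & $b(t)$ & $x(t)$\\\hline
$G$ & $w-1$ & $H$\\
$R$ & $0$ & $H$\\
$y_i$ & $h$ & $h+y_i$\\
$M_j$, for $t<1-1/p$ & $h$ & $h+1-\vin_j$\\
$M_j$, for $t\ge1-1/p$ & $h$ & $h+2-\vout_j$\\
$F_j$ & $h$ & $H+\min\bigl(3+\vin_j-\vout_j,\,2p(1-t)\bigr)$\\
cap of write $j$ & $x(t)$ & $H+\min\bigl(4,\,2p(1-t)\bigr)$\\
other caps & $H$ & $H$\\
helpers & $w-1$ & $w-1$\\
closer; opener for $t>0$ & $0$ & $0$
\end{tabular}
\end{center}
It remains to place the opener at site $0$. Let $v^-$ be the slack of the previous frame, with $v^-=\infty$ in the first frame, and put $\theta=\max(w-1,H-1-v^-)$. The opener task without drift gets the offset $w-1$. The other one gets the offset $(w-1+\theta)/2$, and it has the earlier deadline because its period is shorter by $H$.

These offsets satisfy \eqref{eq:mono} and \eqref{eq:next}. So they define a job sequence in which the listed jobs are the relevant ones, and Remark~\ref{rem:sep} and Lemma~\ref{lem:site} apply.

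Every check has $\Phi=c_\tau$. For pins, equations and the claim test this is immediate from \eqref{eq:value}; in a clipped equation, the term of $y_i$ is $\min(y_i,\frac12)$ by the choice of levels. All checks of read test $j$ precede $1-1/p$, so their value is $(1-\vin_j)+\vin_j$. In write test $j$, the terms of $M_j$ and $\vout_j$ add up to $2$ at the last check and to $1-\vin_j+\vout_j$ at the earlier ones. In both cases the term of $F_j$ completes the sum to $H+4-h_{F_j}$. By Lemma~\ref{lem:site}, $E(t)=0$ for all $t>0$.

Now consider site $0$, and measure time by offsets. Since $C_Z\ge T-N\Lambda/2$, a heavy job is still pending when the last relevant job of its frame is completed. Hence the previous heavy job ends exactly at $H-1-v^-$, and it occupies one processor during $[w-1,\theta]$. The two opener jobs use the other processor for half of this interval each. Then they run in parallel and finish together.

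The remaining pairs start after that, by decreasing frequency. If one processor becomes free $e$ time units before the other, it takes the long job of the next pair $U$, and the other processor takes the short job. The difference then becomes $|e-\delta_U|$. By the choice of the closer, both processors finish together. Thus $E(0)=0$, and so $E=0$.

The work done before the frame begins is $\ell=(H-w)+\min(v^-,H-w)$. Equation \eqref{eq:slack} gives
\[
2v=\min(v^-,H-w)-w .
\]
While $w=0$, the $i$-th frame therefore has slack $2^{-i}H$. With enough restarts, $v^-<w$ in the last frame. Its slack is negative, and a deadline is missed.
\qed
\end{proof}

\subsection{Rejecting instances}

We now consider an arbitrary job sequence, with ties broken arbitrarily. The first lemma shows that a frame with small slack roughly resembles the frames above. We write $\beta(t)=b_R(t)$, and we let $t^*$ be the last check of any equation test.

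\begin{lemma}
\label{lem:coarse}
In a frame with $v<1$ the following hold.
\begin{enumerate}
\item[(a)] Each light task has $N_U$ relevant jobs, Lemma~\ref{lem:site} applies, and $0\le E<6$.
\item[(b)] If $U$ is an inner pair or a cap, both its offsets are at least $h_U-12$ after the first check of its pin.
\item[(c)] At each check $t$ of the pin of $U^*$ other than the first, $\beta(t)\le E(t)/2$.
\item[(d)] At each check $t\ge2/p_0$ of the pin of $U$, we have $b_U(t)\ge h_U+\beta(t)-E(t)/2$. If $U$ is inner, then also $b_U(t)\le h_U+\beta(t)+E(t)/2$.
\item[(e)] If $U$ is inner, then $b_U(t)\le h_U+E$ for all $t\le t^*$.
\item[(f)] If no heavy job is pending during $(r-u,r)$, where $0\le u\le1$, then $2v\ge u+E-1-b_G(0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $E\ge-\nu$, equation \eqref{eq:slack} gives $\ell<H+\nu+2<C$. So each light task has $N_U$ relevant jobs, and none of them is completed before time $r$.

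By \eqref{eq:mono}, the first relevant job of a task is released by time $r+1+\sigma$. The job before it is thus released before $r-2\Lambda$ and completed before $r-\Lambda$. During $[r-\Lambda,r]$ the relevant jobs therefore compete only with one heavy job, and from the first relevant release until $r$ some processor works on them. It follows that
\begin{equation}
\label{eq:first}
o(0)\ge H-1-\ell\qquad\text{for every light task.}
\end{equation}
By \eqref{eq:mono} and \eqref{eq:first}, Remark~\ref{rem:sep} applies, so $E\ge0$. Now \eqref{eq:slack} gives $\ell<H+2$ and $E<H+2$. Hence $o(t)>-3-\sigma t$ for every task, any two offsets differ by at most $\omega$, and Lemma~\ref{lem:site}(ii) applies to every check.

At a check of the pin of $U$, the value $\Phi$ is the total length of two non-overlapping intervals. Both lie between the least offset of $U$ and $R$ at that check and $b_U$. For $U=U^*$ this gives $\Phi\le H-(H-1-\ell)=\ell+1$. Therefore $E\ge2(H-1-\ell)=2(E-2v-1)$, and $E\le4v+2<6$. In particular, every check has $|\Phi-c_\tau|<3$.

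(b) Since pin primes exceed the drifts of $U$, its offsets decrease by at most $1$ between consecutive checks of its pin, and likewise before the first and after the last. So at the first check all offsets of $U$ and $R$ are at least $-4$. At any check where this holds, $h_U-3\le\Phi\le b_U+4$. The next site of $U$ is an own site, where $b_U\ge h_U-8$ and, by Lemma~\ref{lem:site}(i), $x_U\ge h_U-11$. Both offsets then stay at least $h_U-12$ up to and including the next check, or to the end of the frame. The claim follows by induction.

(c) At such a check the term of $U^*$ is at most $12$, by (b) and \eqref{eq:mono}. So the term of $R$ is at least $H-15$. It is positive, hence $\Phi\le b_{U^*}-\beta\le H-\beta$, and (c) follows. We note two consequences. First, $x_R\ge H-18$ from the second check on. Second, $\beta\le E/2<3$ at all checks of all tests, because this pin has the largest prime and $\beta$ never decreases.

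(d) By (b), both offsets of $U$ exceed $\beta$. Hence $\Phi\le b_U-\beta$, with equality if $x_R\ge\min(b_U,x_U)$. For an inner pair this condition holds, since otherwise $\Phi\ge x_R-\beta\ge H-21>h_U+3$.

(e) Apply (d) at the last check of the pin of $U$, which comes after $t^*$.

(f) Some processor works on relevant jobs from the first relevant release until $r$, that is, for at least $H-1-b_G(0)$ time units. The first long jobs of $R$ and $y_1$ are released before $r-1$, so the second processor also works on relevant jobs during $(r-u,r)$. Thus $\ell\ge H-1-b_G(0)+u$. Now use \eqref{eq:slack}.
\qed
\end{proof}

\begin{remark}
\label{rem:term}
Consider a check in $[2/p_0,t^*]$ and an inner member $U$ of its test, other than the top member and other than the lower member of a clipped equation. The members of higher rank lie at least $100$ levels above $U$. By (b) and (e), their offsets exceed $b_U+80$. So the term of $U$ equals $x_U-b_U$ as soon as one of these two numbers is below $80$. This is always so in read tests and complement equations, where $\Phi<4$. It follows that every variable has $x_U\le h_U+10$ up to the last check of its complement equation.
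\end{remark}

The next lemma is the core of the proof. It says that the memory pairs hold a genuine vector, up to an error proportional to the slack.

\begin{lemma}
\label{lem:sound}
Let $\pi$ be rejecting. Then every frame has $v\ge0$. Moreover, if $v<1$, there is a genuine vector $g'$ such that, at the last site of each $M_j$,
\begin{equation}
\label{eq:inv}
x_{M_j}\ge h_{M_j}+2-\bar g'_j-32v .
\end{equation}
\end{lemma}
\begin{proof}
We use induction over the jobs of $Z$, and we may assume $v<1$. Let $v^-\ge0$ be the slack of the previous frame and let $\lambda\ge0$ be the time between the two frames. Put $u=\min(1,v^-+\lambda)$, with $u=1$ in the first frame, and put
\[
S=u+E<7,\qquad Q=32S .
\]
No heavy job is pending during $(r-u,r)$, so Lemma~\ref{lem:coarse}(f) gives
\begin{equation}
\label{eq:gain}
2v\ge S-1-b_G(0).
\end{equation}
There is a genuine vector $g$ such that
\begin{equation}
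\label{eq:memory}
x_{M_j}(t)\ge h_{M_j}+1-\bar g_j-32u\qquad\text{for all $j$ and all $t\ge2/p_0$.}
\end{equation}
For $u<1$ this follows from the induction hypothesis and \eqref{eq:next}. For $u=1$ it follows from Lemma~\ref{lem:coarse}(b), with $g=0$. Below, the letters (b)--(e) refer to that lemma.

\smallskip\noindent\emph{Step 1: the offsets move little.}
Read test $0$ has a check in $[2/p_0,3/p_0]$, and there $x_{M_0}-b_{M_0}\le1+E/2$. Since $\bar g_0=0$, inequality \eqref{eq:memory} gives $b_{M_0}\ge h_{M_0}-32u-E/2$. At the next check of the pin of $M_0$, (d) gives $\beta\ge-32u-E$.

Let $U$ be an inner pair or a cap without drift. At the next check of its pin, (d) gives $b_U\ge h_U-32u-3E/2$. If $U$ is a cap, the own site after that check gives $x_U\ge H-32u-2E$. All this happens before $t=1/4$, and these offsets never decrease. Combining this with the upper bounds from (c), (e) and \eqref{eq:mono}, we see that the following offsets stay within $Q$ of their levels throughout $[1/4,t^*]$: the offsets $b_U$ of the inner pairs, both offsets of the caps without drift, and $\beta$, whose level we take to be $0$.

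At a check in $[1/4,t^*]$ of a complement equation with variables $U,U'$ we therefore have
\[
|x_U+x_{U'}-h_U-h_{U'}-1|\le4Q .
\]
Both offsets are nondecreasing, so each of them grows by at most $8Q$ over $[1/3,2/3]$.

\smallskip\noindent\emph{Step 2: an almost exact solution.}
Consider the offsets listed in Step 1 together with the offsets $x_U$ of the variables. There are at most $2k$ of them. Cut $[1/3,2/3)$ into $K$ half-open intervals of equal length. In one of these, say $I$, the total growth of these offsets plus $\sum_{t\in I}E(t)$ is at most
\[
\mu=17kQ/K .
\]
Since $p_0=10K$, the interval $I$ contains a check of every test and an own site of every ranked pair. Let $t_0$ be its left end and $\beta_0=\beta(t_0)$. By (c), (d) and Lemma~\ref{lem:site}(i), throughout $I$ we have
\begin{equation}
\label{eq:quiet}
\beta_0\le\mu,\qquad |b_U-h_U-\beta_0|\le\mu,\qquad (b_{U'}-x_{U'})^+\le\mu
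\end{equation}
for every inner pair $U$ and every cap $U'$ without drift.

Let $\tilde y_i=x_{y_i}(t_0)-b_{y_i}(t_0)$. At a check in $I$ of an equation, read or claim test, the term of $y_i$ is within $\mu$ of $\tilde y_i$, by Remark~\ref{rem:term}. The one exception is the lower member of a clipped equation, whose term is within $2\mu$ of $\min(\tilde y_i,\frac12)$ by \eqref{eq:quiet}.

Lemma~\ref{lem:site}(ii) gives $\tilde y_i\ge-\mu$, and the complement equations then give $\tilde y_i\le1+5\mu$. So $\tilde y$ is within $5\mu$ of a point of $[0,1]^n$, and that point violates each equation by at most $(7n+2)\mu$. By Lemma~\ref{lem:error}, there is an exact solution $y$ within $14\kappa n\mu$ of $\tilde y$. Put $\eta=S/10$. The choice of $K$ gives $14\kappa n\mu\le\eta$. Let $(z,z',w)\in\rel$ be the triple of the solution $y$.

\smallskip\noindent\emph{Step 3: reading the memory.}
At a check in $I$ of read test $j$, the term of $M_j$ is at least $1-\bar g_j-Q$, by \eqref{eq:memory} and (e). The term of $\vin_j$ is at least $\bar z_j-\eta-\mu$, and $\Phi\le1+\mu$. Hence $\bar z_j\le\bar g_j+33S$ for all $j$. The vector $\bar z$ contains both $z_i$ and $1-z_i$, so $z$ is within $33S$ of $g$. By Lemma~\ref{lem:contract}, $w\le\eta$, and $z'$ is within $\eta$ of a genuine vector $g'$.

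\smallskip\noindent\emph{Step 4: the deadline is met.}
At a check in $I$ of the claim test,
\[
h_w+1-\mu\le\Phi\le\mu+(w+\eta+\mu)+(b_w-b_G)^+ .
\]
The last summand is positive because $h_w\ge100$. With \eqref{eq:quiet}, and since $b_G$ never decreases, we get $1+b_G(0)\le\beta_0+2\eta+4\mu$. Put $\gamma=(-\beta_0)^+$. Then $\beta_0\le\mu-\gamma$, and so $1+b_G(0)\le3\eta-\gamma$. Inequality \eqref{eq:gain} now gives
\[
2v\ge S/2+\gamma .
\]
Thus $v\ge0$, $S\le4v$ and $\gamma\le2v$.

\smallskip\noindent\emph{Step 5: writing the memory.}
Put $e=4v$. By Step 4, each of $E$, $2\eta$ and $\gamma+\mu$ is at most $e$. By \eqref{eq:quiet} and (e), every inner pair has $|b_U-h_U|\le e$ throughout $[t_0,t^*]$.

Fix $j$. Let $U$ be the variable $\vout_j$ and let $U'$ be a complement of it. By Steps 2 and 3, from $t_0$ on we have $x_{U'}\ge h_{U'}+1-\bar g'_j-2e$. At the last check of their complement equation,
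\[
x_U\le b_U+1+E/2-(x_{U'}-b_{U'})\le h_U+\bar g'_j+\tfrac92e .
\]
Let $p$ be the prime of write test $j$. Its last check, $1-1/p$, comes earlier, so at this check the term of $U$ is at most $\bar g'_j+\frac{11}2e$.

At the same check, the long task of the cap has offset at most $H+2$, by \eqref{eq:mono}. Both offsets of the cap exceed $b_{F_j}$, by (b). Hence the terms of the cap and of $F_j$ add up to at most $H+2-b_{F_j}\le H+2-h_{F_j}+e$.

Since $\Phi\ge H+4-h_{F_j}-e/2$, the term of $M_j$ is at least $2-\bar g'_j-7e$. This term is at most $x_{M_j}-b_{M_j}$. So $x_{M_j}\ge h_{M_j}+2-\bar g'_j-8e$ at this check and at all later sites, which is \eqref{eq:inv}.
\qed
\end{proof}

\begin{theorem}
\label{thm:main}
It is undecidable whether a sporadic task system with implicit deadlines and integer parameters is schedulable by global EDF on two processors in dense time. There is a number $n_0$ such that, for every fixed $c>1$, this remains true for systems with $n_0$ tasks and utilization below $c$.
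\end{theorem}
\begin{proof}
The system $\tsys_\pi$ is computable from $\pi$. Its number of tasks is fixed, and its utilization is below $c$ if $L$ is large enough. If $\pi$ is accepting, it is not schedulable, by Lemma~\ref{lem:complete}. If $\pi$ is rejecting, the heavy task meets all deadlines by Lemma~\ref{lem:sound}, and so do the light tasks by Lemma~\ref{lem:light}. Scale the parameters to integers and apply Theorem~\ref{thm:rote}.
\qed
\end{proof}

\section{More processors, and dense versus discrete time}
\label{sec:ext}

Additional processors can be kept occupied by additional tasks.

\begin{theorem}
\label{thm:more}
For every fixed $m\ge2$, dense-time schedulability of sporadic task systems with implicit deadlines under global EDF on $m$ processors is undecidable, even for systems with $n_0+m-2$ tasks.
\end{theorem}
\begin{proof}
Add $m-2$ \emph{padding} tasks $(1,1)$ to $\tsys_\pi$, before scaling. Take any job sequence and consider its schedule on $m$ processors up to the first missed deadline. Compare it with the two-processor schedule of the jobs of $\tsys_\pi$ alone, again up to the first miss.

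At most $m-2$ padding jobs are pending at any time. So a job of $\tsys_\pi$ waits only when two jobs of $\tsys_\pi$ of higher priority are pending. By induction on the priority order, each job of $\tsys_\pi$ has at all times received at least as much processing as on two processors.

By Lemma~\ref{lem:light}, the deadline of a pending light job is then more than one time unit away. So a pending padding job is preceded by at most one heavy job and $m-3$ other padding jobs, and it never waits. Consequently, if $\tsys_\pi$ is schedulable on two processors, no deadline is missed on $m$ processors.

Conversely, take a job sequence on which $\tsys_\pi$ misses a deadline, and release the padding jobs back to back from time $0$. They occupy exactly $m-2$ processors. The other jobs are scheduled as on two processors, and the deadline is missed again.
\qed
\end{proof}

By Lemma~\ref{lem:robust}, every unschedulable system misses a deadline with finitely many jobs, released on a sufficiently fine grid. Neither quantity can be bounded in advance.

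\begin{theorem}
\label{thm:grid}
Let $m\ge2$ and let $q$ be any computable function from task systems to positive integers. There is a system $\tsys$ with integer parameters that is not schedulable on $m$ processors, although EDF meets all deadlines
\begin{enumerate}
\item on every job sequence whose release times are multiples of $1/q(\tsys)$, and
\item on every job sequence with at most $q(\tsys)$ jobs.
\end{enumerate}
Here ties are broken by task index.
\end{theorem}
\begin{proof}
After scaling by $q(\tsys)$, the first property is discrete-time schedulability, which is decidable \cite{BC07,BM12}. The second property is decidable too. Once we fix the tasks of the jobs, their priority order, and the order of all releases and completions, the existence of a miss is a system of linear inequalities in the release and completion times. If the two properties together implied schedulability, checking them would be an exact test, contrary to Theorem~\ref{thm:more}.
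\qed
\end{proof}

\section{Conclusion}
\label{sec:con}

For sporadic tasks with implicit deadlines in dense time, global EDF admits an exact schedulability test on one processor and on no larger number of processors. Every sufficient test must therefore reject some schedulable systems, whatever its running time. This separates EDF from fixed task priorities, for which an exact test exists \cite{SL16}.

The number $n_0$ of tasks in our reduction is very large, and we have not tried to reduce it. It would be interesting to know the least number of tasks for which the problem is undecidable. Our systems also have an unbounded ratio between the longest and the shortest period, and we do not know whether the problem becomes decidable when this ratio is bounded or when the periods divide one another.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:robust}}

Take a job that misses the earliest missed deadline, and discard all jobs of lower priority. Finitely many jobs remain. For a job $j$, let $B_j$ be the set of times at which at least $m$ jobs of higher priority are pending. The job is completed as soon as the time spent outside $B_j$ since its release reaches its compute time.

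(i) If compute times are increased, then by induction on the priority order no set $B_j$ shrinks and no completion time decreases. So the miss persists when every job needs its full compute time.

(ii) Keep the priority order fixed. We claim that each completion time is a lower semicontinuous function of the release times. Assume this for the jobs of higher priority than $j$. After a small enough perturbation, the interval in which each of them is pending contains the original interval, shortened by an arbitrarily small amount at both ends. So $B_j$ loses arbitrarily little measure. At any time before its original completion, $j$ had received less than its compute time, and this remains true after a small enough perturbation. This proves the claim.

Now postpone the $i$-th job in the priority order by $i\zeta$, for a small $\zeta>0$. The deadlines become distinct and induce the same priority order. All separation constraints become strict, and by the claim the miss persists. A further small perturbation makes all release times rational.
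\qed

\subsection{Proof of Lemma~\ref{lem:error}}

Let $\psi(y)$ be the largest violation of an equation at $y$. This function is continuous, nonnegative and piecewise linear with rational coefficients. Compute a subdivision of $[0,1]^n$ into polytopes on each of which $\psi$ is affine. Choose an integer $\kappa\ge1$ such that $\psi\ge1/\kappa$ at every vertex where $\psi$ is positive.

Write $y$ as a convex combination of the vertices of a polytope that contains it. The vertices with $\psi>0$ have total weight $\alpha\le\kappa\psi(y)$. If $\alpha<1$, drop them and rescale the other weights. This gives a zero of $\psi$ within $\alpha$ of $y$. If $\alpha=1$, every solution is within $\alpha$ of $y$, and a solution exists.
\qed

\end{document}
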